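# Quantum operations on conformal nets without discreteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bischoff, Del Vecchio and Giorgetti proved that the quantum operations of a discrete inclusion of conformal nets form a compact hypergroup, and obtained a Galois correspondence. We construct the hypergroup, its Haar measure and the Galois correspondence for every irreducible inclusion. We also prove the converse of their theorem. The correspondence between intermediate subfactors and intermediate nets holds for every strongly additive irreducible subnet, but we give counterexamples at every central charge $c>2$. They rest on a proof that the dual net of the Virasoro net with $c>1$ is the U(1)-current net.

## 1. Introduction

Let $\mathcal A$ be a diffeomorphism covariant net on $S^1=\mathbb R\cup\{\infty\}$, with separable vacuum space $\mathcal H$, vacuum vector $\Omega$ and vacuum state $\omega$. Let $\mathcal B\subset\mathcal A$ be an irreducible subnet. Equivalently, $\mathcal B$ contains the Virasoro subnet $\mathrm{Vir}_{\mathcal A}$ [BDG, Prop. 2.9]. The inclusion is *discrete* if $\mathcal H$ is a direct sum of irreducible representations of $\mathcal B$ with finite statistical dimension.

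Put $I=(0,\infty)$ and $M=\mathcal A(I)$. We consider two convex sets of unital completely positive (ucp) maps, with the pointwise ultraweak topology.

* $S=\mathrm{UCP}(\mathcal A|\mathcal B)$ consists of the compatible, Möbius covariant, vacuum preserving families of ucp maps on the local algebras that fix $\mathcal B$ pointwise. Its extreme points form the set $K=\mathrm{QuOp}(\mathcal A|\mathcal B)$ of *quantum operations*.
* $S_{\rm loc}$ consists of the normal ucp maps $M\to M$ that fix $\mathcal B(I)$ pointwise. Its set of extreme points is $K_{\rm loc}$.

Restriction to $I$ embeds $S$ in $S_{\rm loc}$. We write $xy$ for composition, $x^\sharp$ for the $\omega$-adjoint, and $E_{\mathcal B}$ for the vacuum preserving conditional expectation onto $\mathcal B$. We put $\mathrm{QuOp}(\mathcal A)=\mathrm{QuOp}(\mathcal A|\mathrm{Vir}_{\mathcal A})$.

### Previous results

For a general inclusion, Bischoff, Del Vecchio and Giorgetti [BDG] proved that $S$ is compact, that $\mathcal A^K=\mathcal B$, and that intermediate nets correspond to self-adjoint idempotents of $S$. For **discrete** inclusions they proved the following [BDG, Thms. 6.4, 6.8, 7.4], using [BDG1, BDG2] and extending finite index results of Longo [Lo] and Bischoff [Bi].

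* $S$ is a Bauer simplex and $K$ is a compact hypergroup.
* Intermediate nets correspond to closed subhypergroups of $K$.
* $S=S_{\rm loc}$, and every intermediate subfactor comes from an intermediate net.

To my knowledge these are the strongest general results. Gannon and Rayhaun have since developed the hypergroup picture for vertex operator algebras [GR1], and give conjectural descriptions of the quantum operations at $c=1$ [GR2, App. D].

Discreteness is restrictive. For $2\le c\le25$, no proper inclusion $\mathrm{Vir}_{\mathcal A}\subset\mathcal A$ is discrete [Ca2]. We answer four questions.

1. What is the topological and algebraic structure of $K$ in general? [Gi, §3]
2. Does every compact hypergroup of quantum operations have a discrete fixed point inclusion? [Gi, §4]
3. Does $S=S_{\rm loc}$ hold without discreteness? [BDG, §1]
4. Is the dual net of $\mathrm{Vir}_c$, $c>1$, diffeomorphism covariant? [Ta, §3.2]

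### New results

**Theorem A.** *Let $\mathcal B\subset\mathcal A$ be any irreducible inclusion.*

1. *$S$ is a metrizable Choquet simplex. Thus $K$ is Polish, and each $\phi\in S$ is the barycenter of a unique probability measure $\mu_\phi$ on $K$.*
2. *The convolution $\delta_x*\delta_y:=\mu_{xy}$ is Borel in $(x,y)$. Together with $\sharp$, it makes the probability measures on $K$ a monoid with involution. The measure $\mu=\mu_{E_{\mathcal B}}$ is a Haar measure: writing $f(x*y)=\int f\,d\mu_{xy}$, we have*
$$\int f(x*y)g(x)\,d\mu(x)=\int f(x)g(x*y^\sharp)\,d\mu(x)$$
*for bounded Borel $f,g$ and $y\in K$, and likewise for left translations.*

*Call $L\subset K$ a **closed subhypergroup** if it is closed in $K$, contains $\mathrm{id}$, is stable under $\sharp$, and $\mu_{xy}(L)=1$ for $x,y\in L$. Call it **saturated** if $x\in L$, $y\in K$ and $\mu_{xy}(L)=1$ imply $y\in L$.*

3. *Every closed subhypergroup $L$ carries a Haar measure, namely that of $\mathrm{QuOp}(\mathcal A|\mathcal A^L)$.*
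4. *The maps $\mathcal C\mapsto\mathrm{QuOp}(\mathcal A|\mathcal C)$ and $L\mapsto\mathcal A^L$ are inverse bijections between intermediate nets and saturated closed subhypergroups.*
5. *Statements 1–4 also hold for $S_{\rm loc}$ and $K_{\rm loc}$, with arbitrary von Neumann algebras $\mathcal B(I)\subset N\subset M$ in place of intermediate nets. Moreover, $S$ is a closed face of $S_{\rm loc}$.*

The definition of a compact hypergroup [BDG, Def. 6.5] asks for three further properties: compactness, continuity of the convolution, and full support of $\mu$. Section 8 shows that each can fail, and that saturation cannot be omitted.

In the discrete case every $\mathrm{QuOp}(\mathcal A|\mathcal C)$ has a Haar measure of full support [BDG, Thm. 7.4]. By part 3, saturation is then automatic, and part 4 reduces to the correspondence of [BDG].

**Theorem B.** *The following are equivalent:*

* *(i) $\mathcal B\subset\mathcal A$ is discrete;*
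* *(ii) $K$ is a compact hypergroup;*
* *(iii) $\mathrm{id}$ lies in the support of $\mu$.*

*Moreover, $\mathcal C\mapsto\mathrm{QuOp}(\mathcal A|\mathcal C)$ is a bijection from the discrete irreducible subnets of $\mathcal A$ onto the compact hypergroups in $\mathrm{QuOp}(\mathcal A)$. Here the hypergroup operations are those induced by composition and $\sharp$.*

**Theorem C.**

1. *If $\mathcal B$ is strongly additive, then $S=S_{\rm loc}$, and $\mathcal C\mapsto\mathcal C(I)$ is a bijection from intermediate nets onto intermediate von Neumann algebras. This applies to $\mathcal B=\mathrm{Vir}_{\mathcal A}$ whenever $c\le1$.*
2. *Let $c_1,c_2>1$ be distinct. Suppose that $\mathcal A$ contains $\mathrm{Vir}_{c_1}\otimes\mathrm{Vir}_{c_2}$ as an irreducible subnet, possibly equal to $\mathcal A$. Then both conclusions of part 1 fail for $\mathcal B=\mathrm{Vir}_{\mathcal A}$.*

Part 1 covers non-discrete inclusions, such as $\mathrm{Vir}_1$ inside the net of the lattice $2\mathbb Z$ [Ca1]. Part 2 gives counterexamples at every $c>2$. It also applies to every even lattice net of rank $n\ge5$, with $c_1=2$ and $c_2=n-2$. So the failure occurs even for completely rational $\mathcal A$. We do not decide the range $1<c\le2$.

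**Theorem D.** *Let $c>1$ and let $\mathcal U$ be the U(1)-current net. There is a vacuum preserving unitary that carries $\mathrm{Vir}_c(I_1)$ onto $\mathcal U(I_1)$ for every half-line $I_1\subset\mathbb R$. Hence the dual net of $\mathrm{Vir}_c$ is isomorphic to $\mathcal U$, and is diffeomorphism covariant.*

**Sources of the methods.** The simplex argument adapts the classical theory of asymptotically abelian systems [BR, §4.3], viewing ucp maps as joinings as in [BCM]. Charged fields and their coefficient functions come from [ILP, BDG1]. Lemma 4.2 is inspired by the push-down lemma of [ILP] and by Furstenberg–Zimmer theory. Section 6 uses the Fock realization of Buchholz and Schulz-Mirbach [BS], and the operators $L_0-L_n$ studied by Weiner [We]. Weiner showed that local and global Virasoro intertwiners can differ when $c>2$.

## 2. Dilations are approximately inner

We use the standard properties of conformal nets freely [GL]. Let $U$ be the Möbius representation, let $D_t$ implement $s\mapsto e^ts$, and put $\sigma_t=\mathrm{Ad}\,D_t$. Up to rescaling $t$, this is the modular group of $(M,\Omega)$. Let $J$ be the modular conjugation. Then $M'=\mathcal A(I')$ and $J\mathcal B(I)J=\mathcal B(I')$. The only dilation invariant vectors are the multiples of $\Omega$.

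**Lemma 2.1.** *For each $t$ there are unitaries $u_j\in\mathrm{Vir}_{\mathcal A}(I)$ and $u_j'\in\mathrm{Vir}_{\mathcal A}(I')$ with $u_ju_j'\to D_t$ strongly. In particular, $u_jbu_j^*\to\sigma_t(b)$ strongly for all $b\in M$.*

*Proof.* Let $T$ be the stress-energy tensor. For real $F\in C_c^\infty(\mathbb R)$, the unitaries $e^{itT(F\partial_s)}$ implement the flow of $F\partial_s$, and
$$\|T(F\partial_s)\Omega\|^2=C\int|p|\,|\widehat{F'}(p)|^2\,dp .$$
Up to a constant, this is the Dirichlet energy of the harmonic extension of $F'$ to the upper half-plane. It is therefore bounded by a constant times the energy of any smooth compactly supported extension.

Fix a real $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put $F_j(s)=s\,\chi(j^{-1}\log|s|)$. Then
$$F_j'(s)=g_j(\log|s|),\qquad g_j(r)=\chi(r/j)+j^{-1}\chi'(r/j).$$
The extension $z\mapsto g_j(\log|z|)$ has energy $\pi\int (g_j')^2=O(1/j)$. Hence $w_j=e^{itT(F_j\partial_s)}$ satisfies $w_j\Omega\to\Omega$.

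If $b$ is localized in a relatively compact subinterval of $I$, then $w_jbw_j^*=\sigma_t(b)$ for large $j$. Thus $w_jb\Omega\to D_tb\Omega$. Such vectors are dense, so $w_j\to D_t$. Since $F_j$ has compact support in $I\cup I'$, we have $w_j=u_ju_j'$ as required. ∎

**Intermediate algebras.** Let $\mathcal B(I)\subset N\subset M$ be a von Neumann algebra. By Lemma 2.1 it is $\sigma$-invariant. Takesaki's theorem gives an $\omega$-preserving expectation $E_N$ onto $N$, with Jones projection $e_N$. We have $N'\cap M=\mathbb C$. The factor $N$ is of type III, since it has a normal expectation onto $\mathcal B(I)$.

**Local maps.** Each $\phi\in S_{\rm loc}$ is $\mathcal B(I)$-bimodular, so it commutes with $\sigma$ by Lemma 2.1. The Cesàro means of $\sigma_t(b)$ converge strongly to $\omega(b)1$, so $\omega\circ\phi=\omega$. Thus $V_\phi b\Omega=\phi(b)\Omega$ defines a contraction that commutes with $D_t$. By [AC, Prop. 6.1], also stated as [BDG, Prop. 4.4], $V_\phi$ commutes with $J$, and there is an $\omega$-preserving ucp map $\phi^\sharp$ with $V_{\phi^\sharp}=V_\phi^*$.

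A contraction and its adjoint have the same fixed vectors. Therefore
$$\phi|_N=\mathrm{id}\iff V_\phi e_N=e_N\iff e_NV_\phi=e_N. \tag{1}$$
Let $S(N)$ be the set of these $\phi\in S_{\rm loc}$. It is stable under composition and $\sharp$, and $\phi E_N=E_N\phi=E_N$ for $\phi\in S(N)$. By strict convexity of the Hilbert norm, it is a closed face of $S_{\rm loc}$. Put $K(N)=K_{\rm loc}\cap S(N)$.

Every $\omega$-preserving ucp map is normal. So $S_{\rm loc}$ is closed in the compact space of all ucp maps on $M$. The map $\phi\mapsto V_\phi$ embeds it in the unit ball of $B(\mathcal H)$ with the weak operator topology. Hence $S_{\rm loc}$ is compact and metrizable, $\sharp$ is continuous, and composition is separately continuous and jointly Borel.

**Global maps.** We have
$$S=\{\phi\in S_{\rm loc}: V_\phi\text{ commutes with }U\}. \tag{2}$$
The inclusion $\subset$ is [BDG, Lemma 4.3]. Conversely, if $V_\phi$ commutes with $U$, then all the maps $\mathrm{Ad}\,U(g)\circ\phi\circ\mathrm{Ad}\,U(g)^*$ are implemented by $V_\phi$. They therefore form a well-defined compatible family.

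In particular, $N=\mathcal C(I)$ for an intermediate net $\mathcal C$ if and only if $E_N\in S$. In that case $\mathcal C$ is unique, and is the fixed point net of $E_N$.

## 3. The simplex property

Let $P$ be the cone of normal completely positive $\mathcal B(I)$-bimodular maps $M\to M$. Irreducibility gives $P=\mathbb R_+S_{\rm loc}$. The order defined by $P$ is the completely positive order.

For $\phi\in S_{\rm loc}$, let $\phi=v^*\lambda(\cdot)v$ be the minimal Stinespring dilation, with $v:\mathcal H\to\mathcal H_\phi$ an isometry. The formula
$$\lambda'(b')\lambda(b)v\eta=\lambda(b)vb'\eta$$
defines a normal representation of $M'$ commuting with $\lambda$. If $\phi\in S(N)$, then $\lambda(n)v=vn$ for $n\in N$. Put
$$\xi=v\Omega,\qquad R=\lambda(M)\vee\lambda'(M'),\qquad Z=R'.$$
The vector $\xi$ is cyclic for $R$.

By Arveson's Radon–Nikodym theorem [Ar, §1.4], the map
$$d\mapsto\phi_d=v^*d\lambda(\cdot)v$$
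is an affine order isomorphism from $\{d\in Z:0\le d\le1\}$ onto the completely positive maps $M\to M$ dominated by $\phi$. Commutation of $d$ with $\lambda'$ expresses that $\phi_d$ takes values in $M$. All these maps belong to $P$.

Suppose that $g$ is a Möbius transformation with $gI\subset I$, and that $U(g)$ commutes with $V_\phi$. Then $\phi$ commutes with $\mathrm{Ad}\,U(g)$ on $M$. Hence
$$W(g)\lambda(b)v\eta=\lambda\big(U(g)bU(g)^*\big)vU(g)\eta \tag{3}$$
defines an isometry, which is multiplicative and strongly continuous in $g$. In particular, the dilations always give a unitary group $W_t$ fixing $\xi$.

**Lemma 3.1.**

* *(a) With $u_j,u_j'$ as in Lemma 2.1, $\lambda(u_j)\lambda'(u_j')\to W_t$ strongly.*
* *(b) $Z$ is abelian.*
* *(c) If $\phi\in K_{\rm loc}$, the vectors fixed by all $W_t$ are the multiples of $\xi$.*

*Proof.* Part (a) follows from
$$\lambda(u_j)\lambda'(u_j')\lambda(b)v\eta=\lambda(u_jbu_j^*)\,v\,u_ju_j'\eta .$$
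So the projection $Q$ onto the invariant vectors lies in $R$.

Consider the operators $\lambda(b)\lambda'(b')$ with $b,b'$ localized in relatively compact subintervals of $I,I'$. They span a weakly dense $*$-subalgebra of $R$. If $F,G$ lie in it, then $F$ commutes with $W_tGW_t^*$ for large $t$, by locality. Thus
$$QFW_tGQ=QGW_{-t}FQ$$
for large $t$. The mean ergodic theorem gives $QFQGQ=QGQFQ$.

Hence $QRQ$ is abelian. It has the cyclic vector $\xi$ in $Q\mathcal H_\phi$, so it equals its commutant $ZQ$. Since $\xi$ is separating for $Z$, we get $Z\cong ZQ$, which proves (b).

If $\phi$ is extreme, every $\phi_d$ is a multiple of $\phi$. Then $Z=\mathbb C$ and $Q\mathcal H_\phi=\overline{Z\xi}=\mathbb C\xi$. ∎

**Proposition 3.2.** *$S_{\rm loc}$ is a Choquet simplex, and $S$ is a closed face of it.*

*Proof.* Let $\psi_1,\psi_2\in P$. By Lemma 3.1(b), the order interval $[0,\psi_1+\psi_2]$ is a lattice. It contains all common lower bounds of $\psi_1,\psi_2$ in $P$, so they have an infimum in $P$. Thus $P$ is a lattice cone, which means that $S_{\rm loc}$ is a simplex [Ph, §10].

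The set $S$ is closed and convex by (2). Let $\phi\in S$ and $d\in Z$ with $0\le d\le1$. We must show that $V_{\phi_d}$ commutes with $U$.

Let $g_r$, $r\ge0$, be either of the semigroups $s\mapsto s+r$ and $s\mapsto s/(1+rs)$. Both map $I$ into itself. By Lemma 3.1(a), $d\xi$ is fixed by $W_t$. Mautner's argument now applies:
$$\|W(g_r)d\xi-d\xi\|=\|W(g_{e^tr})d\xi-d\xi\|\longrightarrow0\qquad(t\to-\infty).$$
So $W(g)d\xi=d\xi$ for $g=g_r$. By (3),
$$\langle\eta,V_{\phi_d}b\Omega\rangle=\langle\lambda(b^*)v\eta,d\xi\rangle=\langle W(g)\lambda(b^*)v\eta,d\xi\rangle=\langle U(g)\eta,V_{\phi_d}U(g)b\Omega\rangle .$$
Thus $V_{\phi_d}$ commutes with both semigroups. Together with their inverses, these generate the Möbius group. ∎

By the Choquet–Meyer theorem [Ph], each $\phi\in S_{\rm loc}$ is the barycenter of a unique probability measure $\mu_\phi$ on the Polish space $K_{\rm loc}$. If $\phi$ belongs to a closed face, then $\mu_\phi$ is carried by that face. In particular, $K=S\cap K_{\rm loc}$ and Theorem A(1) holds.

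The map $\phi\mapsto\mu_\phi$ is Borel, because it is the inverse of a continuous bijection between Polish spaces. If a probability measure $\nu$ on $S_{\rm loc}$ has barycenter $\psi$, uniqueness gives
$$\int\mu_\phi\,d\nu(\phi)=\mu_\psi. \tag{4}$$
Consequently
$$\mu_\phi*\mu_\psi:=\iint\mu_{xy}\,d\mu_\phi(x)\,d\mu_\psi(y)=\mu_{\phi\psi}.$$
Also, $\sharp$ carries $\mu_\phi$ to $\mu_{\phi^\sharp}$. This proves the Borel and monoid assertions of Theorem A(2), for both $K$ and $K_{\rm loc}$.

## 4. The Haar measure

Fix an intermediate von Neumann algebra $N$, and put $\mu_N=\mu_{E_N}$. For a unital normal $*$-endomorphism $\rho$ of $N$, the space of *charged fields* is
$$X_\rho=\{m\in M: nm=m\rho(n)\text{ for all }n\in N\}.$$
For $m,k\in X_\rho$ we have $mk^*\in N'\cap M=\mathbb C$. This is an inner product on $X_\rho$. Each $\phi\in S(N)$ maps $X_\rho$ into itself. The *coefficient functions*
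$$a_{m,k}(\phi)=\phi(m)k^*\in\mathbb C$$
are continuous and affine on $S(N)$.

**Lemma 4.1.** *Let $m_i,k_i\in X_{\rho_i}$ and $a_i=a_{m_i,k_i}$, for $i=1,2$. For every $x\in K(N)$,*
$$\overline{a_1(x)}\,a_2(x)=\omega\big(k_1\,x(m_1^*m_2)\,k_2^*\big). \tag{5}$$

*Proof.* In the dilation of $x$, put $C_i=\lambda(m_i)vk_i^*$. Then $\lambda(n)C_i=C_in$ for $n\in N$, and $\lambda'(b')C_i=C_ib'$ for $b'\in M'$.

Lemma 3.1(a) gives $W_tC_i=C_iD_t$. By Lemma 3.1(c), $C_i\Omega\in\mathbb C\xi$. Since $M'\Omega$ is dense, $C_i$ is a scalar multiple of $v$. The scalar is $v^*C_i=a_i(x)$. Computing $C_1^*C_2$ gives (5). ∎

Without discreteness, charged fields need not generate $M$. The next lemma produces enough of them to control $\mu_N$. Let $M_1=(M\cup\{e_N\})''=(JNJ)'$ be the basic construction.

**Lemma 4.2.** *Let $\psi\in P$ with $\psi\le E_N$. Let $p\neq0$ be the spectral projection of $V_\psi V_\psi^*$ for $[\varepsilon,\infty)$, where $\varepsilon>0$. Then $p\mathcal H=\overline{mN\Omega}$ for some $\rho$ and some $m\in X_\rho$. Moreover, $Np\subset pM_1p$ has finite index.*

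*Proof.* Write $E=E_N$, $e=e_N$ and $V=V_\psi$. Since $S(N)$ is a face, $\psi$ is a multiple of an element of $S(N)$. So $V$ and $p$ commute with $N$, $J$ and $D_t$. In particular they belong to $N'\cap M_1$. The Kadison–Schwarz inequality gives
$$\|\psi(b)\|^2\le\|\psi(b^*b)\|\le\|E(b^*b)\|=\|be\|^2\qquad(b\in M). \tag{6}$$

Since $M_1$ is a type III factor on a separable space, there is $w\in M_1$ with $w^*w=e$ and $ww^*=p$. We have $w=Vz$, where $z=V^*(VV^*)^{-1}pw\in M_1e$.

Apply Kaplansky's density theorem to the $*$-algebra $M+\mathrm{span}\,MeM$, and multiply on the right by $e$. This gives $b_j\in M$ with $\|b_je\|\le\|z\|$ and $b_je\to z$ strongly. By (6), the elements $\psi(b_j)$ are bounded. A weak limit point $m\in M$ satisfies $m\Omega=Vz\Omega=w\Omega$.

Both $me$ and $w$ commute with $JNJ$, and $JNJ\Omega$ is dense in $e\mathcal H$. So $w=me$. Therefore
$$E(m^*m)=1,\qquad p=mem^*,\qquad p\mathcal H=\overline{mN\Omega}.$$
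Since $eM_1e=Ne$, the formula $w^*nw=\rho(n)e$ defines an endomorphism $\rho$ of $N$. It satisfies $nme=m\rho(n)e$, so $m\in X_\rho$. Conjugation by $w^*$ identifies $Np\subset pM_1p$ with $\rho(N)\subset N$.

The projection $p$ commutes with the modular operator and with $J$, so $m^*\Omega\in p\mathcal H$. Hence $m^*\Omega=mem^*m^*\Omega$, that is,
$$m^*=mr,\qquad r=E(m^*m^*)\in N.$$
The definition of $r$ gives $rn=\rho^2(n)r$ for $n\in N$. Furthermore,
$$m=r^*m^*=r^*mr=m\rho(r^*)r .$$
Multiplying on the left by $m^*$ and applying $E$ gives $\rho(r^*)r=1$. Thus $(r,r)$ solves the conjugate equations for $(\rho,\rho)$. An endomorphism with such a solution has finite index [LR]. ∎

Let $q$ be the supremum of all the projections $p$ in Lemma 4.2. The interval $[0,E_N]$ is stable under $\sharp$, so $V_\psi=qV_\psi q$ for all $\psi$ in it. Apply this to $\psi=\int_Bx\,d\mu_N(x)$ for all Borel sets $B$. Since $\mathcal H$ is separable, we obtain
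$$\mu_N(Y)=1,\qquad Y:=\{x\in K(N):V_x=qV_xq\}. \tag{7}$$

The set $Y$ is closed in $K(N)$, and *the coefficient functions separate its points*. Indeed, their values at $x$ determine $x$ on each $X_\rho$, hence on $X_\rho N$. By Lemma 4.2 they determine $V_xq$, which equals $V_x$ when $x\in Y$.

The following rigidity statement replaces compactness of $K(N)$.

**Proposition 4.3.** *Let $\overline{K(N)}$ be the closure of $K(N)$ in $S(N)$. The only probability measure on $\overline{K(N)}$ with barycenter $E_N$ is $\mu_N$.*

*Proof.* Let $a$ be a coefficient function. By (5), $|a|^2$ agrees on $K(N)$ with a continuous affine function $\tilde a$. The two functions then agree on $\overline{K(N)}$. For $\phi\in\overline{K(N)}$ we get
$$\int|a|^2\,d\mu_\phi=\tilde a(\phi)=|a(\phi)|^2=\Big|\int a\,d\mu_\phi\Big|^2 .$$
So every coefficient function is constant on the support of $\mu_\phi$ in $K(N)$.

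Let $\nu$ be a probability measure on $\overline{K(N)}$ with barycenter $E_N$. By (4) and (7), the support of $\mu_\phi$ lies in $Y$ for $\nu$-almost every $\phi$. For such $\phi$ the support is a single point, so $\phi$ is extreme. Thus $\nu$ is carried by $K(N)$, and $\nu=\mu_N$ by uniqueness. ∎

## 5. Proofs of Theorems A and B

Let $\mathcal K$ be either $K$ or $K_{\rm loc}$. Call an intermediate algebra $N$ *admissible* if $E_N$ lies in the corresponding simplex. By Section 2, the admissible algebras are those coming from intermediate nets in the first case, and all intermediate algebras in the second. We treat both cases together, which also proves A(5).

**The Haar identities.** For $y\in K(N)$ put $(\Pi_yf)(x)=f(x*y)$. Since $\mu_N*\delta_y=\mu_N$, Jensen's inequality shows that $\Pi_y$ is a contraction on $L^2(\mu_N)$. We must show that $\Pi_y^*=\Pi_{y^\sharp}$.

We have $\Pi_ya_{m,k}=a_{y(m),k}$. Also
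$$E_N\big(m_1^*\,y(m_2)\big)=E_N\big(y^\sharp(m_1)^*\,m_2\big),$$
as one sees by applying $\omega(n\,\cdot)$ for $n\in N$. Integrating (5) against $\mu_N$ therefore gives
$$\langle a_1,\Pi_ya_2\rangle=\langle\Pi_{y^\sharp}a_1,a_2\rangle$$
for all coefficient functions.

These functions are total in $L^2(\mu_N)$. Indeed, suppose that $h\in L^2(\mu_N)$ and $\int ha\,d\mu_N=0$ for all of them. Then $\Phi=\int h(x)\,x\,d\mu_N(x)$ vanishes on every $X_\rho N$. By Lemma 4.2 and (7), $\Phi=0$. The same holds with $\operatorname{Re}h$ or $\operatorname{Im}h$ in place of $h$, because each $x$ preserves adjoints. Uniqueness of representing measures, applied to positive and negative parts, gives $h=0$.

This proves the identity for right translations. The identity for left translations follows by applying $\sharp$. Taking $N=\mathcal B(I)$ completes A(2).

**Proof of A(3).** Let $L\subset\mathcal K$ be a closed subhypergroup, and put $N=M^L$. This is a von Neumann algebra, since the maps in $L$ preserve a faithful normal state.

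The closed convex hull $C$ of $L$ contains $xy$ for all $x,y\in L$. By separate continuity it is closed under composition. Choose a dense sequence $(x_j)_{j\ge1}$ in $L$ and put $\phi=\sum_j2^{-j}x_j$. By strict convexity, the fixed vectors of $V_\phi$ are the common fixed vectors of the $V_x$, $x\in L$.

By the mean ergodic theorem, the Cesàro means of the powers of $\phi$ converge to some $\Phi\in C$ with $x\Phi=\Phi$ for all $x\in L$. This map has range in $N$, fixes $N$ and preserves $\omega$. So $E_N=\Phi\in C$, and $N$ is admissible.

Hence $E_N$ is the barycenter of a probability measure on the closure $\overline L\subset\overline{K(N)}$. By Proposition 4.3 this measure is $\mu_N$. Since $\overline L\cap K_{\rm loc}=L$, we conclude that $\mu_N(L)=1$.

**Proof of A(4).** Let $N$ be admissible, and put $L=\mathcal K\cap S(N)$. In the global case this is $\mathrm{QuOp}(\mathcal A|\mathcal C)$, where $\mathcal C(I)=N$. It is the set of extreme points of a closed face stable under composition and $\sharp$, so it is a closed subhypergroup. It carries $\mu_N$, so $M^L=N$.

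Suppose that $x\in L$, $y\in\mathcal K$ and $\mu_{xy}(L)=1$. Then $xy\in S(N)$, and (1) gives
$$e_NV_y=e_NV_xV_y=e_N .$$
Thus $y\in L$, and $L$ is saturated.

Conversely, let $L$ be a saturated closed subhypergroup and put $N=M^L$. Clearly $L\subset\mathcal K\cap S(N)$. Let $y\in\mathcal K\cap S(N)$. By A(3) and the identity $E_Ny=E_N$,
$$\int_L\mu_{xy}(L)\,d\mu_N(x)=\mu_N(L)=1 .$$
So $\mu_{xy}(L)=1$ for some $x\in L$, and saturation gives $y\in L$. This proves Theorem A. ∎

**Proof of Theorem B.** The implication (i)⇒(ii) is [BDG, Thm. 6.8], and (ii)⇒(iii) holds by definition.

Take $N=\mathcal B(I)$ in Section 4. Since $S$ is a face, each $V_\psi$ with $\psi\le E_{\mathcal B}$ commutes with $U$, hence with all local algebras of $\mathcal B$. So each $p\mathcal H$ in Lemma 4.2 is a subrepresentation of $\mathcal B$. Its index is finite because $M_1=\mathcal B(I')'$. It is therefore a finite sum of irreducibles of finite statistical dimension. Consequently
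$$q\mathcal H\text{ is a direct sum of irreducibles of finite statistical dimension.} \tag{8}$$
If (iii) holds, then $\mathrm{id}\in Y$ by (7). Thus $q=1$, and (i) follows from (8).

Finally, let $L\subset\mathrm{QuOp}(\mathcal A)$ be a compact hypergroup with Haar measure $\nu$, and put $\mathcal C=\mathcal A^L$. By A(3), $\mu_{E_{\mathcal C}}$ is carried by $L$. Invariance of the two measures gives
$$\nu=\nu*\mu_{E_{\mathcal C}}=\mu_{E_{\mathcal C}}.$$
The support of this measure is $L$, which contains $\mathrm{id}$. So $\mathcal C\subset\mathcal A$ is discrete. By (ii), the support is all of $\mathrm{QuOp}(\mathcal A|\mathcal C)$. This proves surjectivity, and injectivity follows from A(4). ∎

## 6. The half-line algebras of the Virasoro net

Let $\mathcal F$ be the vacuum Fock space of $\mathcal U$, and $\mathcal F^{\rm fin}=\bigoplus_k\mathcal F_k$ its finite energy subspace. The current modes $\alpha_n$ and the Sugawara operators $L_n$ satisfy
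$$[\alpha_m,\alpha_n]=m\delta_{m+n,0},\qquad [L_m,\alpha_n]=-n\alpha_{m+n},\qquad \alpha_n^*=\alpha_{-n},\qquad\alpha_0=0.$$
Write $z=e^{i\theta}$ and use the real coordinate $s=-\cot(\theta/2)$. For a smooth function $f=\sum f_nz^n$, put $\alpha(f)=\sum f_n\alpha_n$ and $T(f)=\sum f_nL_n$.

Suppose that $f$ vanishes at $\theta=0$, and write $f\partial_\theta=F\partial_s$. Then
$$\operatorname{div}f:=\frac{dF}{ds}=\frac{df}{d\theta}-\cot(\theta/2)f$$
is smooth on the circle. For $\kappa>0$ put
$$T_\kappa(f)=T(f)+\kappa\,\alpha(\operatorname{div}f),\qquad c=1+12\kappa^2 .$$

We use the following result of [BS, §4]. It is also stated in [Ta, §3.2], with another normalization of $\kappa$.

> For real $f$ with compact support in an interval $I_1\subset\mathbb R$, the operator $T_\kappa(f)$ is essentially self-adjoint on $\mathcal F^{\rm fin}$, and $e^{iT_\kappa(f)}\in\mathcal U(I_1)$. The cyclic subspace of $\Omega$ for all these unitaries can be identified with the vacuum space of $\mathrm{Vir}_c$, so that $\Omega$ is the vacuum and $T_\kappa$ is the stress-energy tensor.

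Let $e$ be the projection onto this cyclic subspace.

**Proposition 6.1.** *$e=1$.*

*Proof.* **Step 1: a commutation relation.** We claim that for every smooth $f$ vanishing at $\theta=0$, and all $w,w'\in\mathcal F^{\rm fin}$,
$$\langle T_\kappa(\bar f)w',ew\rangle=\langle w',e\,T_\kappa(f)w\rangle. \tag{9}$$
This is clear if $f$ has compact support in $\mathbb R$.

It also holds for $f=1-\cos\theta$ and $f=\sin\theta$. For these functions $\operatorname{div}f$ is constant, so $T_\kappa(f)=T(f)$ generates the translations or the dilations of $\mathcal U$. These fix $\Omega$ and permute the unitaries that define $e$, so they commute with $e$.

By linearity we may now assume that $f=O(\theta^3)$. With $\chi$ as in Lemma 2.1, the functions $f_j=(1-\chi(j\theta))f$ have compact support in $\mathbb R$. They satisfy $f_j\to f$ in $C^2$ and $\operatorname{div}f_j\to\operatorname{div}f$ in $C^1$.

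For homogeneous $w$, the vectors $L_nw$ are mutually orthogonal, with $\|L_nw\|^2=O(1+|n|^3)$. The vectors $\alpha_nw$ are mutually orthogonal, with $\|\alpha_nw\|^2=O(1+|n|)$. Hence $T_\kappa(f_j)w\to T_\kappa(f)w$, and (9) follows.

For $n\ge1$, a computation gives
$$\operatorname{div}(1-z^n)=i\Big(1+2\sum_{j=1}^{n-1}z^j-(n-1)z^n\Big).$$
So (9) applies to
$$A_n:=T_\kappa(1-z^n)=L_0-L_n+i\kappa\Big(2\sum_{j=1}^{n-1}\alpha_j-(n-1)\alpha_n\Big)$$
and to its formal adjoint $A_n^*$. We record that
$$A_n\Omega=0,\qquad A_1^*\Omega=0,\qquad [A_n,\alpha_{-1}]=\begin{cases}\alpha_{-1},&n=1,\\ \alpha_{-1}-\alpha_{n-1}+2i\kappa,&n\ge2.\end{cases} \tag{10}$$

**Step 2: the operators $A_n^*$ generate $\mathcal F^{\rm fin}$ from $\Omega$ and $\alpha_{-1}\Omega$.** The operators $\tilde L_n=L_n+i\kappa(n+1)\alpha_n$ satisfy the Virasoro relations with central charge $c$, and $\tilde L_0=L_0$.

The vector $\Omega$ generates a lowest weight module of weight $0$. It has no vector of degree one, since $\tilde L_{-1}\Omega=0$. Modulo this submodule, $\alpha_{-1}\Omega$ is a nonzero lowest weight vector of weight $1$.

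For $c>1$, the irreducible modules of weights $0$ and $1$ have characters
$$\frac{1-t}{\prod_{n\ge1}(1-t^n)}\qquad\text{and}\qquad\frac{t}{\prod_{n\ge1}(1-t^n)}$$
respectively [KR]. Their sum is the character of $\mathcal F$. So the $\tilde L_{-n}$, $n\ge1$, generate $\mathcal F^{\rm fin}$ from these two vectors. Now $A_n^*$ equals $-\tilde L_{-n}$ plus terms that raise the degree by less than $n$. Step 2 follows by induction on the degree.

**Step 3: an eigenvalue problem with no nonzero solution in $\mathcal F$.** The $A_n$ act on the space $\prod_k\mathcal F_k$ of formal vectors. Consider the equations
$$A_n\eta=\eta\qquad(n\ge1). \tag{11}$$
Equivalently, $\langle A_n^*w,\eta\rangle=\langle w,\eta\rangle$ for all $w\in\mathcal F^{\rm fin}$. A solution has $\langle\Omega,\eta\rangle=\langle A_1^*\Omega,\eta\rangle=0$. By Step 2 it is determined by $\langle\alpha_{-1}\Omega,\eta\rangle$. So the solution space has dimension at most one.

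Define the formal vector
$$\zeta=\exp\Big(2i\kappa\sum_{j\ge1}\frac{\alpha_{-j}}j\Big)\Omega .$$
It satisfies $\alpha_j\zeta=2i\kappa\zeta$ for all $j\ge1$. Since
$$L_0=\sum_{j\ge1}\alpha_{-j}\alpha_j,\qquad L_n=\frac12\sum_{j=1}^{n-1}\alpha_j\alpha_{n-j}+\sum_{j\ge1}\alpha_{-j}\alpha_{n+j},$$
we get $(L_0-L_n)\zeta=2\kappa^2(n-1)\zeta$. The remaining part of $A_n$ contributes $-2\kappa^2(n-1)\zeta$. Hence $A_n\zeta=0$. By (10), $\alpha_{-1}\zeta$ solves (11), so it spans the solution space.

The expansion of $\alpha_{-1}\zeta$ in the orthogonal monomial basis contains the terms $(2i\kappa/j)\,\alpha_{-1}\alpha_{-j}\Omega$ for $j\ge2$. Their squared norms are $4\kappa^2/j$, and these have infinite sum. So (11) has no nonzero solution in $\mathcal F$.

**Step 4: conclusion.** By (10), $A_n\alpha_{-1}\Omega\in\alpha_{-1}\Omega+\mathbb C\Omega$. By (9), the vector $(1-e)\alpha_{-1}\Omega\in\mathcal F$ solves (11), so it vanishes.

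Thus $\mathcal F^{\rm fin}\cap\ker(1-e)$ contains $\Omega$ and $\alpha_{-1}\Omega$. By (9) it is invariant under every $A_n^*$. Step 2 gives $e=1$. ∎

**Proof of Theorem D.** By Proposition 6.1, $\mathcal F$ is the vacuum space of both nets. By additivity, $\mathrm{Vir}_c(I_1)\subset\mathcal U(I_1)$ for every half-line $I_1$. Haag duality for both nets gives
$$\mathrm{Vir}_c(I_1)=\mathrm{Vir}_c(I_1')'\supset\mathcal U(I_1')'=\mathcal U(I_1).$$
The dual net assigns to $(s_1,s_2)$ the algebra $\mathrm{Vir}_c(s_1,\infty)\cap\mathrm{Vir}_c(-\infty,s_2)$. This equals $\mathcal U(s_1,s_2)$, because $\mathcal U$ is strongly additive [BS]. ∎

## 7. Proof of Theorem C

**Part 1.** Let $\phi\in S_{\rm loc}$. The operator $V_\phi$ commutes with $\mathcal B(I)$ and with $J$, hence with $\mathcal B(I)\vee\mathcal B(I')$. By strong additivity this algebra contains every local algebra of $\mathcal B$. It therefore contains the Möbius unitaries, since localized diffeomorphisms generate $\mathrm{Diff}_+(S^1)$. By (2), $\phi\in S$.

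By Section 2, every intermediate algebra $N$ has an expectation $E_N\in S_{\rm loc}=S$. So $N$ comes from a unique intermediate net. Finally, $\mathrm{Vir}_c$ is strongly additive for $c\le1$ [KL, Xu].

**Part 2.** First let $\mathcal A=\mathrm{Vir}_{c_1}\otimes\mathrm{Vir}_{c_2}$, and write $c_i=1+12\kappa_i^2$. By Section 6 we may identify
$$\mathcal H=\mathcal F\otimes\mathcal F,\qquad M=\mathcal U(I)\,\bar\otimes\,\mathcal U(I).$$
The Möbius representation $U$ is still that of $\mathcal A$. For $f$ with compact support in $\mathbb R$, the stress-energy tensor of $\mathcal A$ is the closure of
$$T(f)\otimes1+1\otimes T(f)+\kappa_1\,\alpha(\operatorname{div}f)\otimes1+\kappa_2\,1\otimes\alpha(\operatorname{div}f) \tag{12}$$
on $\mathcal F^{\rm fin}\otimes\mathcal F^{\rm fin}$.

The group $O(2)$ acts on the pair of currents. Let $\Gamma$ be the second quantization of the reflection that fixes $(\kappa_1,\kappa_2)$. It fixes the vacuum, normalizes $M$, preserves $\mathcal F^{\rm fin}\otimes\mathcal F^{\rm fin}$, and commutes with (12). So $\gamma=\mathrm{Ad}\,\Gamma$ is an automorphism of $M$ of order two that fixes $\mathrm{Vir}_{\mathcal A}(I)$ pointwise, and $V_\gamma=\Gamma$.

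We show that $\Gamma$ does not commute with $U$. The weight two subspace of $\mathcal A$ is spanned by the two Virasoro vectors. Let $\mathcal E$ be the closed $U$-invariant subspace they generate. Then
$$T_{\kappa_1}(f)\Omega\otimes\Omega\in\mathcal E\subset\mathcal F\otimes\Omega+\Omega\otimes\mathcal F$$
for $f$ with compact support in $\mathbb R$. If $\Gamma$ commuted with $U$, it would preserve $\mathcal E$.

For real $f\ne0$, the two-particle part of $T_{\kappa_1}(f)\Omega$ is $T(f)\Omega\neq0$. The reflection sends $(1,0)$ to
$$\frac{(\kappa_1^2-\kappa_2^2,\ 2\kappa_1\kappa_2)}{\kappa_1^2+\kappa_2^2},$$
and both entries are nonzero. So $\Gamma(T_{\kappa_1}(f)\Omega\otimes\Omega)$ has a nonzero component with one particle in each tensor factor. It does not lie in $\mathcal E$.

By (2), $\gamma\notin S$. The index two subfactor $N=M^\gamma$ contains $\mathrm{Vir}_{\mathcal A}(I)$, and $e_N=(1+\Gamma)/2$ does not commute with $U$. So $N$ does not come from a subnet.

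Now let $\mathcal A$ contain $\mathcal A_0=\mathrm{Vir}_{c_1}\otimes\mathrm{Vir}_{c_2}$ irreducibly. Then $\mathrm{Vir}_{\mathcal A}=\mathrm{Vir}_{\mathcal A_0}$ [BDG, Prop. 2.9], so $N=\mathcal A_0(I)^\gamma$ is intermediate. A subnet $\mathcal C\subset\mathcal A$ with $\mathcal C(I)=N$ would lie in $\mathcal A_0$ by covariance, which we have just excluded. Hence $N$ does not come from a subnet, and $E_N\in S_{\rm loc}\setminus S$. ∎

## 8. Sharpness of Theorem A

In both examples $\mathcal B=\mathrm{Vir}_{\mathcal A}$.

**Full support can fail, and saturation is needed.** Let $2\le c\le25$. Carpi [Ca2] proved that, for these $c$, the irreducible representations of $\mathrm{Vir}_c$ with lowest weight $h\ge(c-1)/24$ have infinite statistical dimension. Every irreducible subrepresentation of $\mathcal H$ other than the vacuum subspace of $\mathcal B$ has $h\ge1$.

By (8), $q=e_{\mathcal B(I)}$. By (7), $\mu$ is the point mass at $E_{\mathcal B}$. Thus $E_{\mathcal B}$ is itself a quantum operation, and $\{\mathrm{id},E_{\mathcal B}\}$ is a closed subhypergroup with fixed point net $\mathcal B$. If $\mathcal A$ has a nontrivial automorphism, this subhypergroup is strictly smaller than $K$.

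**Compactness and continuity can fail.** Non-compactness was anticipated in [BDG, §7]. Let $\mathcal A$ be the net of an even lattice $\Lambda\subset\mathbb R^n$ of rank $n\ge2$ [DX]. The fixed point net of the torus $\widehat\Lambda$ is $\mathcal C=\mathcal U^{\otimes n}$. We have $\mathcal H=\bigoplus_{\ell\in\Lambda}\mathcal H_\ell$, where $\mathcal H_\ell$ is the irreducible representation of $\mathcal C$ of charge $\ell$. Each $g\in SO(n)$ gives an automorphism $\beta_g$ of $\mathcal C$ that rotates the charges. Put $\phi_g=\beta_gE_{\mathcal C}\in S$.

Call $g$ *generic* if $g\Lambda\cap\Lambda=\{0\}$. By Baire's theorem the generic rotations form a dense $G_\delta$. We claim that $\phi_g$ is extreme for generic $g$.

Suppose that $\phi_g=(\psi+\psi')/2$ in $S$. Unitaries are extreme points of the unit ball, so $\psi=\beta_g$ on $\mathcal C$. The multiplicative domain theorem gives $V_\psi b=\beta_g(b)V_\psi$ for all local elements $b$ of $\mathcal C$. Distinct charges give inequivalent representations, so $V_\psi$ vanishes on $\mathcal H_\ell$ for $\ell\ne0$. Hence $\psi=\phi_g$.

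Letting a generic $g$ tend to $1$, we find that $\phi_1=E_{\mathcal C}$ lies in the closure of $K$ in $S$. It is not extreme, since it is the average over the torus. So $K$ is not compact.

Finally, fix a generic $g$, and choose $h_j\to g^{-1}$ with both $h_j$ and $gh_j$ generic. The measures $\delta_{\phi_g}*\delta_{\phi_{h_j}}=\delta_{\phi_{gh_j}}$ are point masses. They cannot converge to $\delta_{\phi_g}*\delta_{\phi_{g^{-1}}}$, which is the Haar measure of the torus. So the convolution is not continuous.
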